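\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Nef}{\overline{\mathcal{A}}}
\newcommand{\Mov}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\mathcal{B}^e}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[A short proof in relative dimension two]{A short proof of the geometric cone conjecture in relative dimension two}
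\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X/S,\Delta)$ be a klt Calabi--Yau pair of relative dimension at most two. Moraga and Stark proved that the Mori chambers and Mori faces of $\mathcal{M}^e(X/S)$ form finitely many orbits under $\PsAut(X/S,\Delta)$. We give a short proof, which deduces this from Totaro's theorem on complex surfaces with no case analysis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The contractions of a projective variety are recorded by faces of its nef cone. The nef cones of its small $\qq$-factorial modifications (SQMs) fit together as chambers of the movable cone. A Fano variety has finitely many such chambers and faces, while a Calabi--Yau variety may have infinitely many. The cone conjecture predicts that symmetries account for the difference. It was proposed by Morrison~\cite{Mor93}, and extended to fiber spaces by Kawamata~\cite{Kaw97} and to pairs by Totaro~\cite{Tot10}. This article concerns its finiteness part.

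\begin{conjecture}[The geometric cone conjecture]\label{conj}
Let $(X/S,\Delta)$ be a klt Calabi--Yau pair.
\begin{enumerate}
\item Up to $\PsAut(X/S,\Delta)$, there are finitely many marked SQMs $X\dashrightarrow X'$ over $S$, and finitely many contractions $X'\to Y$ over $S$ of marked SQMs.
\item Up to $\Aut(X/S,\Delta)$, there are finitely many contractions of $X$ over $S$.
\end{enumerate}
\end{conjecture}

For $\qq$-factorial $X$, part (1) gives finitely many orbits of Mori chambers and Mori faces in the movable effective cone $\mathcal{M}^e(X/S)$. Part (2) gives finitely many orbits of Mori faces in the nef effective cone $\Amp^e(X/S)$.

Kawamata~\cite{Kaw97} treated terminal threefolds over a base of positive dimension, Totaro~\cite{Tot10} treated complex surface pairs, and Filipazzi, Hacon, and Svaldi~\cite{FHS21} treated terminal elliptic fibrations. We give a new proof of the following result of Moraga and Stark.

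\begin{theorem}[{\cite{MS24}}]\label{thm:main}
Conjecture~\ref{conj} is true whenever $\dim X-\dim S\leq 2$.
\end{theorem}

The proof in~\cite{MS24} reworks Totaro's argument over non-closed fields and bounds the fiber space structures using~\cite{FHS21}. It controls the remaining chambers by a compactness argument that depends on the classification of the generic fiber.

Li and Zhao~\cite{LZ22} and Li~\cite{Li23} handled terminal pairs in another way. They cover the rational movable classes by translates of one polyhedral cone of effective classes, and then apply Shokurov polytopes and Looijenga's theory of cones~\cite{Loo14}. F.~Xu~\cite{FXu24} developed this method further, and proved the cone conjecture for surface pairs over any field of characteristic zero by following Totaro's strategy. Recently, Li and Zheng~\cite{LZh26} constructed fundamental domains for klt fibrations whose effective cone is of polyhedral type on the generic fiber. We do not construct fundamental domains here.

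We follow the plan of Li and Zhao. Apart from standard facts, we quote three results: the existence of good minimal models in relative dimension at most two, Totaro's theorem over $\mathbb{C}$, and the description of the Albanese morphism of a klt Calabi--Yau pair due to Ambro and J.~Xu. The proof has four steps:
\begin{enumerate}
\item show that the movable part of a polytope of effective classes is covered by finitely many polyhedral cones, each semiample on some SQM;
\item descend Totaro's theorem from the geometric generic fiber to the generic fiber;
\item lift the resulting cone to $X$, enlarging it by finitely many translations; and
\item deduce finiteness of chambers, and then of faces one chamber at a time.
\end{enumerate}

The savings come from Steps 2--4. Step 2 is a pigeonhole argument that uses only the statement of Totaro's theorem, so no surface theory is redone over the function field. To our knowledge, this descent is new. Step 3 comes down to one convex combination, because we ask only for a covering. Step 4 requires that covering only for rational classes that are ample on the generic fiber, so fiber space structures need no separate treatment. Relative dimensions zero, one, and two are handled together. No result of~\cite{MS24,FHS21,LZ22,Li23,FXu24,LZh26,Loo14} is assumed; where we borrow an idea or reprove a known lemma, we say so.

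Step 1 is carried out in Section~\ref{subsec:polytopes}, Step 2 in Section~\ref{sec:generic}, Step 3 in Section~\ref{sec:lifting}, and Step 4 in Section~\ref{sec:finiteness}.

\section{Preliminaries}

In this section, we fix notation and prove two finiteness lemmas. Outside Section~\ref{sec:generic}, varieties are normal and quasi-projective over an algebraically closed field $k$ of characteristic zero.

\subsection{Relative cones and SQM contractions}

A \emph{contraction} is a projective morphism $f\colon X\to S$ with $f_*\mathcal{O}_X=\mathcal{O}_S$. A \emph{klt Calabi--Yau (CY) pair} $(X/S,\Delta)$ consists of such an $f$ and an effective $\rr$-divisor $\Delta$ with $(X,\Delta)$ klt and $K_X+\Delta\equiv_S0$. A birational map is \emph{small} if it is an isomorphism in codimension one. The group $\PsAut(X/S,\Delta)$ consists of the small birational self-maps of $X$ over $S$ that preserve $\Delta$, and $\Aut(X/S,\Delta)$ is the subgroup of automorphisms.

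In the space $N^1(X/S)$ of $\rr$-Cartier divisors modulo numerical equivalence over $S$, we write $\Amp(X/S)$, $\Nef(X/S)$, $\Mov(X/S)$, and $\Eff(X/S)$ for the ample, nef, closed movable, and effective cones. We set $\Amp^e=\Nef\cap\Eff$ and $\mathcal{M}^e=\Mov\cap\Eff$.

For the rest of this subsection, let $(X/S,\Delta)$ be a $\qq$-factorial klt CY pair. A prime divisor is \emph{vertical} if it does not dominate $S$. Such divisors span a rational subspace $V(X/S)\subset N^1(X/S)$. If $E$ is vertical, then $f^*H-E\geq0$ for some Cartier divisor $H$ on $S$. Hence $V(X/S)\subset\Eff(X/S)$.

A \emph{marked SQM} is a small birational map $X\dashrightarrow X'$ over $S$, with $X'$ $\qq$-factorial and projective over $S$. With the strict transform of $\Delta$, the variety $X'$ is again klt CY over $S$. Strict transform identifies $N^1$, $\Mov$, and $\Eff$ for $X$ and $X'$. In particular, $\PsAut(X/S,\Delta)$ acts on them.

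\begin{definition}
An \emph{SQM contraction} is a composition $\phi\colon X\dashrightarrow X'\to Y$ of a marked SQM and a contraction over $S$. Its \emph{cell} is the cone
\[
C(\phi):=\phi^*\Amp(Y/S)\subset\mathcal{M}^e(X/S).
\]
A \emph{semiample cone} is a cone in $N^1(X/S)$ spanned by finitely many Cartier divisors on one marked SQM, each basepoint free over $S$.
\end{definition}

The group $\PsAut(X/S,\Delta)$ permutes the cells. Each face of a semiample cone is a semiample cone.

\begin{lemma}\label{lem:cells}
If $C(\phi)$ meets $C(\psi)$, then the rational maps $\phi$ and $\psi$ differ by an isomorphism of their targets, so $C(\phi)=C(\psi)$. The relative interior $\Sigma^\circ$ of a semiample cone $\Sigma$ lies in a cell.
\end{lemma}

\begin{proof}
A class in both cells is nef on both SQMs. By the negativity lemma, its two pullbacks to a common resolution agree. The contractions from this resolution to the two targets therefore contract the same curves, so they are isomorphic.

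For the second statement, take the Stein factorization $X'\to Y$ of the product of the morphisms defined by the generators of $\Sigma$. Every combination of the generators with positive coefficients is the pullback of a class in $\Amp(Y/S)$.
\end{proof}

\subsection{Minimal models for polytopes of divisors}\label{subsec:polytopes}

In this subsection, we draw the consequences of the minimal model program that we need. A klt pair of relative dimension at most two with relatively pseudo-effective log canonical divisor has a good minimal model over the base. This follows from abundance for surfaces by~\cite[Theorem 2.12]{HX13}, or by~\cite[Theorem 4.2]{HH20} for real coefficients. We use it in the following standard form.

\begin{theorem}\label{thm:mmp}
Let $(X/S,\Delta)$ be a $\qq$-factorial klt CY pair of relative dimension at most two, and let $D$ be an effective $\rr$-divisor on $X$.
\begin{enumerate}
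\item We have $K_X+\Delta\sim_{\rr,S}0$, and $K_X+\Delta\sim_{\qq,S}0$ if $\Delta$ is rational.
\item If $D$ is nef over $S$, then $D\sim_\rr\pi^*H$ for a contraction $\pi\colon X\to Z$ over $S$ and an $\rr$-divisor $H$ ample over $S$.
\item If $[D]\in\Mov(X/S)$, then $D$ is nef over $S$ on some marked SQM.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $\epsilon>0$, the klt pair $(X,\Delta+\epsilon D)$ has a good minimal model over $S$, and so all its minimal models are good. Taking $D=0$ gives (1), and taking $D$ nef gives (2). A minimal model contracts only divisors in the relative diminished base locus of $K_X+\Delta+\epsilon D\equiv_S\epsilon D$. There are none if $[D]\in\Mov(X/S)$, which gives (3).
\end{proof}

Thus the cells partition $\mathcal{M}^e(X/S)$. The \emph{Mori chambers} and \emph{Mori faces} are the closures of the cells of full and of smaller dimension, respectively.

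The next lemma is a weak form of the geography of models~\cite{SC11,LZ22}. Its proof is the induction of~\cite[Lemma 7.1]{BCHM10}. A \emph{polytope} is the convex hull of finitely many points, not necessarily rational.

\begin{lemma}\label{lem:polytope}
Let $(X/S,\Delta)$ be as in Theorem~\ref{thm:mmp}, and let $P\subset\Eff(X/S)$ be a polytope. Then $P\cap\Mov(X/S)$ is covered by finitely many semiample cones.
\end{lemma}

\begin{proof}
We use induction on $\dim P$, for all pairs at once. By compactness, it suffices to cover a neighborhood in $P\cap\Mov(X/S)$ of a given point $x$. By Theorem~\ref{thm:mmp}, after replacing $X$ with an SQM, we have $x=\pi^*h$ for a contraction $\pi\colon X\to Z$ over $S$ and some $h\in\Amp(Z/S)$. So $x$ lies in a semiample cone, which settles the case $\dim P=0$.

The pair $(X/Z,\Delta)$ is klt CY of relative dimension at most two. The natural map $r\colon N^1(X/S)\to N^1(X/Z)$ sends $x$ to zero, $\Eff$ into $\Eff$, and $\Mov$ into $\Mov$. Apply the induction hypothesis to the images of the facets of $P$, and take preimages. We obtain finitely many polytopes $Q_i$ in the relative boundary $\partial P$, and marked SQMs $X_i$ of $X/Z$, such that:
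\begin{itemize}
\item the classes in $Q_i$ are nef on $X_i$ over $Z$; and
\item every $y\in\partial P$ with $r(y)\in\Mov(X/Z)$ lies in some $Q_i$.
\end{itemize}

Let $v$ be a vertex of $Q_i$. By Theorem~\ref{thm:mmp}(2) for $X_i/Z$, the class $v$ is the pullback, under a contraction of $X_i$ over $Z$, of an $\rr$-divisor ample over $Z$. Since $h$ is ample over $S$, the class $(1-\epsilon)x+\epsilon v$ is nef on $X_i$ over $S$ for all small $\epsilon>0$. Fix one $\epsilon$ that works for all $i$ and $v$. By Theorem~\ref{thm:mmp}(2) for $X_i/S$, there is a semiample cone $\Sigma_i$ containing $x$ and $(1-\epsilon)x+\epsilon Q_i$.

The set $(1-\epsilon)x+\epsilon P$ is a neighborhood of $x$ in $P$. Each of its points $z\neq x$ has the form $z=(1-t)x+ty$ with $y\in\partial P$ and $0<t\leq\epsilon$. If $z\in\Mov(X/S)$, then $r(y)=r(z)/t$ lies in $\Mov(X/Z)$. Hence $y\in Q_i$ for some $i$, and $z\in\Sigma_i$.
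\end{proof}

\subsection{Groups acting on convex cones}

In this subsection, we prove the Siegel property and two of its consequences. These results are due to Looijenga~\cite[Theorem 3.8 and Section 4]{Loo14}; see also~\cite[Section 3]{Li23}. Like his arguments, the short proof below uses lattice points of the dual cone, as in Voronoi's reduction theory.

\begin{lemma}\label{lem:siegel}
Let $\Lambda$ be a lattice, and let $C\subset\Lambda_\rr$ be a nonempty open convex cone whose closure contains no line. Let $\Gamma$ be a group acting linearly on $\Lambda$ with finite kernel and preserving $C$. Let $\Pi\subset\overline{C}$ be a rational polyhedral cone.
\begin{enumerate}
\item The set $R:=\{g\in\Gamma\mid g\Pi\cap\Pi\cap C\neq\emptyset\}$ is finite.
\item If $\Gamma\cdot\Pi$ contains the rational points of $C$, then it contains the rational points of $\overline{C}$, and $R$ generates $\Gamma$.
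\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Xi$ be the nonempty set of integral linear forms that are positive on $\overline{C}\setminus\{0\}$. An inequality $\xi(x)\leq c$ has finitely many solutions $\xi\in\Xi$ for fixed $x\in C$, and finitely many solutions $x\in C\cap\Lambda$ for fixed $\xi\in\Xi$. Call $\xi\in\Xi$ \emph{minimal} at $x\in C$ if $\xi(x)\leq\xi'(x)$ for all $\xi'\in\Xi$. Every $x\in C$ has a minimal form. Let $M$ be the set of forms that are minimal at some point of $\Pi\cap C$.

We claim that $M$ is finite. Otherwise, take distinct forms $\xi_1,\xi_2,\dots$ with $\xi_n$ minimal at $x_n\in\Pi\cap C$. After passing to a subsequence, there are lattice points $u_1,\dots,u_s\in\Pi$ such that every $x_n$ is a combination of all the $u_i$ with positive coefficients. Then $u:=\sum u_i$ lies in $C$. The numbers $\xi_n(u_i)$ are non-negative integers, so we may also assume that they are non-decreasing in $n$ for each $i$. Now $\xi_n(x_n)\leq\xi_1(x_n)$ forces $\xi_n(u_i)=\xi_1(u_i)$ for all $i$. Thus infinitely many forms take the same value at $u$, a contradiction.

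Suppose that $x$ and $gx$ lie in $\Pi\cap C$, and let $\xi$ be minimal at $gx$. Then $\xi':=\xi\circ g$ is minimal at $x$, so $\xi,\xi'\in M$. Fix points $e_j\in C\cap\Lambda$ forming a basis of $\Lambda_\rr$. Given $\xi$ and $\xi'$, the equation $\xi(ge_j)=\xi'(e_j)$ leaves finitely many possibilities for each $ge_j$, and hence for $g$.

(2) Fix a rational point $y\in\Pi\cap C$, and let $x\in\overline{C}$ be rational. By (1) for the cone $\Pi+\rr_{\geq0}x$, there are finitely many $g$ for which $g\Pi$ meets $[y,x]\cap C$. These translates are closed and contain a dense subset of the segment $[y,x]$, so they cover it. In particular, $x\in\Gamma\cdot\Pi$.

If $x=gy$, then the segment lies in $C$. Since it is connected, there is a chain $1=g_0,g_1,\dots,g_n=g$ such that $g_i\Pi$ and $g_{i+1}\Pi$ meet on the segment. Each $g_i^{-1}g_{i+1}$ lies in $R$.
\end{proof}

\section{The ample cone of the generic fiber}\label{sec:generic}

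In this section, we descend Totaro's theorem to an arbitrary field $\kk$ of characteristic zero. Let $(F,B)$ be a geometrically integral projective klt pair over $\kk$, of dimension at most two, with $B$ rational and $K_F+B\sim_\qq0$. A bar denotes base change to an algebraic closure $\bar\kk$. We write $\Gal:=\Gal(\bar\kk/\kk)$, and $A$ for the identity component of the automorphism group scheme of $(F,B)$. We use the following two theorems.

\begin{theorem}[{\cite[Theorem 4.1]{Tot10}}]\label{thm:totaro}
There is a rational polyhedral cone $\Pi\subset\Amp^e(\bar F)$ with $\Aut(\bar F,\bar B)\cdot\Pi=\Amp^e(\bar F)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.5]{JXu20}; see also~\cite[Theorem 0.1]{Amb05}}]\label{thm:albanese}
The group $A$ is an abelian variety. If $\alpha\colon\bar F\to\Alb(\bar F)$ is the Albanese morphism, then there is an isogeny $\lambda\colon\bar A\to\Alb(\bar F)$ with $\alpha(ap)=\alpha(p)+\lambda(a)$ for all $a\in\bar A$ and $p\in\bar F$.
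\end{theorem}

The first theorem is trivial in dimension less than two. Both pass from $\mathbb{C}$ to $\bar\kk$ by the Lefschetz principle. Indeed, an extension of algebraically closed fields does not change $N^1$, its nef and effective cones, or the group of components of the automorphism group scheme, and it commutes with forming $A$ and $\Alb$.

We first replace the automorphism group with a discrete subgroup.

\begin{lemma}\label{lem:discrete}
There is a $\Gal$-stable subgroup $\Gamma\leqslant\Aut(\bar F,\bar B)$ that acts on $N^1(\bar F)$ with finite kernel and with the same image as $\Aut(\bar F,\bar B)$.
\end{lemma}

\begin{proof}
Let $z$ be a $\Gal$-invariant zero-cycle on $\bar F$ of degree $d>0$, such as the orbit of a point. Extend $\alpha$ additively to zero-cycles and set
\[
\Gamma:=\{g\in\Aut(\bar F,\bar B)\mid\alpha(gz-z)=0\}.
\]
By the universal property of $\alpha$, its kernel on cycles of degree zero is preserved by $\Aut(\bar F)$ and by $\Gal$. Hence $\Gamma$ is a $\Gal$-stable subgroup. For $a\in A(\bar\kk)$, we have
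\[
\alpha(agz-z)=\alpha(gz-z)+d\lambda(a).
\]
Since $d\lambda$ is an isogeny, $\Gamma$ meets each coset of $A(\bar\kk)$ in a nonempty finite set. It remains to note that the kernel of the action of $\Aut(\bar F,\bar B)$ on $N^1(\bar F)$ is a finite union of such cosets. It contains $A(\bar\kk)$ because $A$ is connected, and the graphs of its elements all have the same Hilbert polynomial.
\end{proof}

The next statement also follows from~\cite[Section 3]{MS24} or~\cite{FXu24}. Galois descent was used in~\cite{BLvL18} for K3 surfaces, and in~\cite{Gac25} for well-clipped cones. Our argument needs no information about the shape of the cone. It adapts the pigeonhole argument used for centralizers in $\mathrm{CAT}(0)$ groups~\cite{Rua01}.

\begin{proposition}\label{prop:descent}
There are effective Cartier divisors $D_1,\dots,D_r$ on $F$ with the following property. For each ample $\qq$-divisor $D$ on $F$, there are $g\in\Aut(F,B)$ and $c_i\in\qq_{\geq0}$ with $g_*D\equiv\sum c_iD_i$.
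\end{proposition}

\begin{proof}
Let $C:=\Amp(\bar F)$. Take $\Pi$ from Theorem~\ref{thm:totaro} and $\Gamma$ from Lemma~\ref{lem:discrete}, so that $\Gamma\cdot\Pi\supset C$. The group $\Gal$ acts on $N^1(\bar F)$ through a finite quotient. Replacing $\Pi$ with the sum of its conjugates, we may assume that $\Pi$ is $\Gal$-stable. By Lemma~\ref{lem:siegel}, the set
\[
R=\{g\in\Gamma\mid g\Pi\cap\Pi\cap C\neq\emptyset\}
\]
is finite and generates $\Gamma$. Its elements are defined over a finite extension of $\kk$. Hence $\Gal$ acts on both $\Gamma$ and $N^1(\bar F)$ through one finite quotient $H$.

Let $T$ be the set of $g\in\Gamma$ such that $gx\in\Pi$ for some $H$-invariant $x\in C$. For such $g$ and $x$, and for $\sigma\in H$, the element $\sigma(g)g^{-1}$ sends $gx\in\Pi\cap C$ to $\sigma(g)x=\sigma(gx)\in\Pi$. Thus each $g\in T$ defines a function
\[
H\longrightarrow R,\qquad\sigma\longmapsto\sigma(g)g^{-1},
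\]
between two finite sets. Choose $g_1,\dots,g_s\in T$ realizing all the functions that occur. If $g$ and $g_j$ define the same function, then $g_j^{-1}g$ is $H$-invariant, so it lies in $\Aut(F,B)$.

Choose effective Cartier divisors $E_1,\dots,E_r$ on $\bar F$ spanning a cone that contains every $g_j^{-1}\Pi$. The sum $D_i$ of the conjugates of $E_i$ is defined over $\kk$. Given $D$, pick $g\in\Gamma$ with $g[D]\in\Pi$. Then $g\in T$, so $g':=g_j^{-1}g$ lies in $\Aut(F,B)$ for some $j$. The rational class $g'[D]$ lies in $g_j^{-1}\Pi$, so it is a non-negative rational combination of the $[E_i]$. It is also $H$-invariant. Averaging over $H$ expresses it as a non-negative rational combination of the $[D_i]$.
\end{proof}

We also need the action of $A(\kk)$ on line bundles; compare~\cite[Section 4]{Li23}.

\begin{lemma}\label{lem:pic}
Let $L\in\Pic(F)_\qq$. The rule $a\mapsto a^*L-L$ defines a linear map from $A(\kk)\otimes\qq$ to the space of numerically trivial classes in $\Pic(F)_\qq$. This map is zero if $L\equiv0$, and surjective if $L$ is ample.
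\end{lemma}

\begin{proof}
We may assume that $L$ is a line bundle. The rule defines a morphism of abelian varieties $\varphi_L\colon A\to\Pic^0_{F/\kk}$ that preserves the origin, hence a homomorphism. Let $o\colon\bar A\to\bar F$ be the orbit map of a point. By Theorem~\ref{thm:albanese}, the map $o$ is finite, and $o^*\colon\Pic^0(\bar F)\to\Pic^0(\bar A)$ is the isogeny dual to $\lambda$. The composition $o^*\circ\varphi_L$ is the usual homomorphism attached to the line bundle $o^*L$ on $\bar A$. It is zero if $L\equiv0$, and an isogeny if $L$ is ample~\cite{Mum70}. The same therefore holds for $\varphi_L$.

An isogeny is bijective on $\kk$-points after tensoring with $\qq$. The lemma follows, because $\Pic(F)$ injects into $\Pic_{F/\kk}(\kk)$ and every numerically trivial line bundle has a multiple in $\Pic^0_{F/\kk}$.
\end{proof}

\section{Lifting from the generic fiber}\label{sec:lifting}

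In this section, we lift Proposition~\ref{prop:descent} to a $\qq$-factorial klt CY pair $(X/S,\Delta)$ of relative dimension at most two.

We may assume that $\Delta$ is rational. Indeed, the condition $K_X+\Delta\equiv_S0$ and the equalities that hold among the coefficients of $\Delta$ define a rational affine subspace of the span of its components. Moving $\Delta$ to a nearby rational point of this subspace keeps the pair klt and does not change $\PsAut(X/S,\Delta)$. By Theorem~\ref{thm:mmp}(1), Section~\ref{sec:generic} now applies to the generic fiber $(F,B)$ over $\kk=k(S)$. We view its automorphisms as birational self-maps of $X$ over $S$.

The following statement is used in~\cite[Section 5]{MS24}; see also~\cite{FXu24,LZh26}. We give a direct proof.

\begin{lemma}\label{lem:extend}
The subgroup $G:=\Aut(F,B)\cap\PsAut(X/S,\Delta)$ has finite index in $\Aut(F,B)$.
\end{lemma}

\begin{proof}
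Choose $m>0$, a rational $m$-canonical form $\omega$ on $X$, and a Cartier divisor $M$ on $S$ with $\operatorname{div}(\omega)+m\Delta=f^*M$. The log discrepancy of a prime divisor $E$ over $X$ is
\[
\ell(E)=1+\tfrac1m\bigl(\ord_E\omega-\ord_Ef^*M\bigr).
\]
Let $g\in\Aut(F,B)$. It permutes the divisorial valuations over $X$ without changing their restrictions to $\kk$. The function $u:=g^*\omega/\omega$ has no zeros or poles on $F$, so $u\in\kk^*$. It follows that
\[
\ell(g^nE)=\ell(E)+\tfrac nm\ord_Eu\qquad\text{for all }n\in\zz.
\]
These numbers are all positive, as the pair is klt. Hence $\ord_Eu=0$, and $g$ preserves log discrepancies.

Only finitely many exceptional divisors over $X$ have $\ell\leq1$, by~\cite[Proposition 2.36]{KM98}. Choose a closed subset $Z\subsetneq S$ containing the images of the vertical ones. Let $\mathcal{E}$ be the set of divisors over $X$ with $\ell\leq1$ whose image in $S$ lies in $Z$. Each of them is exceptional or a component of $f^{-1}(Z)$. So $\mathcal{E}$ is a finite set, and $\Aut(F,B)$ permutes it.

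It suffices to show that an element $g$ acting trivially on $\mathcal{E}$ lies in $G$. Let $E$ be a prime divisor on $X$. If $E$ dominates $S$ or lies in $\mathcal{E}$, then $gE$ is a divisor on $X$. Otherwise, $gE$ is vertical, has $\ell\leq1$, and is not in $\mathcal{E}$, so it is not exceptional by the choice of $Z$. The same applies to $g^{-1}$, so $g$ is small. It preserves $\Delta$ because it preserves $\ell$.
\end{proof}

Two divisors that are numerically equivalent on $F$ may have different classes in $N^1(X/S)/V(X/S)$. The idea of absorbing the difference by translations is due to Kawamata~\cite[Lemma 3.5]{Kaw97}. It is developed in~\cite{Li23,MS24,LZh26}, and the linear form of the action that we use is also the starting point of~\cite{LZh26}.

\begin{proposition}\label{prop:cover}
There is a rational polyhedral cone $P\subset\Eff(X/S)$ such that $\PsAut(X/S,\Delta)\cdot P$ contains the class of every $\qq$-divisor $D$ on $X$ with $D|_F$ ample.
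\end{proposition}

\begin{proof}
Take $D_1,\dots,D_r$ from Proposition~\ref{prop:descent}. By Lemma~\ref{lem:extend}, after adding finitely many of their translates to the list, that proposition holds with $g\in G$. We keep the notation $D_i$ for the closures in $X$.

Let $N$ be the $\qq$-vector space of rational classes in $N^1(X/S)/V(X/S)$. A divisor that is linearly trivial on $F$ is linearly equivalent to a combination of vertical divisors. Hence taking closures gives a $G$-equivariant surjection $\Pic(F)_\qq\to N$.

The group $A_0:=A(\kk)\cap G$ has finite index in $A(\kk)$. For $a\in A_0$, set $\nu_a:=a^*-1\in\End(N)$. By Lemma~\ref{lem:pic},
\[
\nu_{a+b}=\nu_a+\nu_b\qquad\text{and}\qquad\nu_a\nu_b=0.
\]
Since $\End(N)$ is finite-dimensional, there are $a_1,\dots,a_n\in A_0$, with $n\geq1$, such that every $\nu_a$ is a rational combination of the $\nu_{a_j}$. Let $P$ be the cone spanned by $V(X/S)$, the $D_i$, and the $(na_j)^*D_i$.

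Let $D$ be given. After moving it by $G$, we have $D|_F\equiv E|_F$ for some $E=\sum c_iD_i$ with $c_i\in\qq_{\geq0}$. Then $E|_F$ is ample, so Lemma~\ref{lem:pic} gives $t_j\in\qq$ with
\[
D=E+\sum_{j=1}^nt_j\,\nu_{a_j}E\qquad\text{in }N.
\]
Applying $a_j^*$ to $D$ replaces $t_j$ with $t_j+1$ and changes nothing else in this expression. So we may assume that $0\leq t_j<1$ for all $j$. Then
\[
D=\Bigl(1-\sum_{j=1}^n\frac{t_j}{n}\Bigr)E+\sum_{j=1}^n\frac{t_j}{n}\,(na_j)^*E\qquad\text{in }N.
\]
All the coefficients are non-negative, so $[D]\in P$.
\end{proof}

\section{Finiteness of chambers and faces}\label{sec:finiteness}

In this section, we prove Theorem~\ref{thm:main}. We work with all small SQM contractions, and not only with marked SQMs, so as to include varieties that are not $\qq$-factorial.

\begin{theorem}\label{thm:finite}
Let $(X/S,\Delta)$ be a $\qq$-factorial klt CY pair of relative dimension at most two.
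\begin{enumerate}
\item Up to $\PsAut(X/S,\Delta)$, there are finitely many small SQM contractions $\phi\colon X\dashrightarrow Y$, regarded as rational maps.
\item For each of them, $Y$ has finitely many contractions over $S$ up to $\Aut(Y/S,\phi_*\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $P$ from Proposition~\ref{prop:cover}, and apply Lemma~\ref{lem:polytope} to the convex hull of $0$ and a finite set of generators of $P$. After adding all faces to the resulting list, we have semiample cones $\Sigma_1,\dots,\Sigma_s$ whose relative interiors cover $P\cap\Mov(X/S)$.

Let $\phi\colon X\dashrightarrow Y$ be a small SQM contraction. By Zariski's main theorem, a small birational map between normal projective varieties of dimension at most two is an isomorphism. So $\phi$ is an isomorphism on generic fibers, and the classes in $C(\phi)$ are ample on the generic fiber of $X$. By Proposition~\ref{prop:cover}, every rational point of $C(\phi)$ lies in $g\Sigma_j^\circ$ for some $j$ and some $g\in\PsAut(X/S,\Delta)$. By Lemma~\ref{lem:cells}, the cell $C(\phi)$ is a translate of the cell containing some $\Sigma_j^\circ$, and it determines $\phi$. This proves (1).

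For (2), use $\phi^*$ to identify $N^1(Y/S)$ with a rational subspace of $N^1(X/S)$, so that $C(\phi)=\Amp(Y/S)$. For each $j$ such that some translate of $\Sigma_j^\circ$ lies in $C(\phi)$, choose one such translate $g_j\Sigma_j^\circ$. The sum $\Pi$ of the chosen cones $g_j\Sigma_j$ is a rational polyhedral subcone of $\Nef(Y/S)$.

Let $x\in C(\phi)$ be rational, say $x\in g\Sigma_j^\circ$. Then $g\Sigma_j^\circ\subset C(\phi)$, so $g_j$ is defined, and the cell $gg_j^{-1}C(\phi)$ meets $C(\phi)$ at $x$. By Lemma~\ref{lem:cells}, the element $gg_j^{-1}$ induces an automorphism of $Y$, and we have $x\in gg_j^{-1}\Pi$. Thus the translates of $\Pi$ under $\Aut(Y/S,\phi_*\Delta)$ contain all rational points of $\Amp(Y/S)$.

The cone $\Nef(Y/S)$ contains no line. By Lemma~\ref{lem:siegel}(2), applied to the image of $\Aut(Y/S,\phi_*\Delta)$ in $\mathrm{GL}(N^1(Y/S))$, these translates contain all rational points of $\Nef(Y/S)$.

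A contraction of $Y$ over $S$ is determined by the curves that it contracts. These are the curves in fibers over $S$ on which a certain rational nef class vanishes. Up to $\Aut(Y/S,\phi_*\Delta)$, this class lies in $\Pi$. Two classes in the relative interior of the same face of $\Pi$ vanish on the same curves, and $\Pi$ has finitely many faces. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde X\to X$ be a small $\qq$-factorialization~\cite[Corollary 1.4.3]{BCHM10}. With the strict transform of $\Delta$, it is a klt CY pair over $S$, with the same marked SQMs and the same pseudo-automorphisms as $(X/S,\Delta)$. The morphism $\tilde X\to X$ and all marked SQMs are small SQM contractions of $\tilde X$.

By Theorem~\ref{thm:finite}, there are finitely many marked SQMs up to $\PsAut(X/S,\Delta)$, and each has finitely many contractions up to its stabilizer. This is Conjecture~\ref{conj}(1). In particular, there are finitely many orbits of cells, hence of Mori chambers and Mori faces. Theorem~\ref{thm:finite}(2) with $Y=X$ is Conjecture~\ref{conj}(2).
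\end{proof}

\end{document}
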